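# Break-resilient codes in polynomial time: optimal redundancy and exact capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary cuts a binary word of length $n$ at $t$ places and shuffles the fragments. Known codes for this channel either exceed the optimal redundancy $\Theta(t\log n)$ by an unbounded factor for most $t$, or take time exponential in $t$. We obtain redundancy $O(t\log n)$ for every $t$, with encoding and decoding in time $\mathrm{poly}(n)$ after a one-time choice of a lookup table. For $t=\theta n/\log n$ we give a fully explicit polynomial-time code of rate $1-\theta-o(1)$, which is the zero-error capacity. Both codes also tolerate lost fragments optimally.

## 1. Introduction

Logarithms are binary, $a^+=\max(a,0)$, and $n$ is large. A *$(t,s)$-attack* cuts a word at no more than $t$ places, discards fragments of total length at most $s$, and delivers the multiset of remaining oriented fragments. An *$(n,t,s)$-code* is a set $C\subseteq\{0,1\}^n$ whose words can be recovered after every such attack. Its redundancy is $n-\log|C|$. Throughout, $1\le t<n$ and $0\le s\le n$.

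The case $s=0$ gives the break-resilient codes of Wang, Sima and Raviv [1]. "Polynomial" always means $n^{O(1)}$ with an exponent independent of $t$ and $s$.

### Previous results

| Source | Redundancy | Algorithms |
|---|---|---|
| Wang–Sima–Raviv [1], $s=0$ | $t\log n+\log(t+1)$ | existence only |
| Wang–Sima–Raviv [1], $s=0$ | $O(t\log n\log\log n)$ | polynomial, for most messages |
| Cheng–Jin–Li–Wu [2] | $O(t\log n\log\log\log n+s)$ | deterministic polynomial |
| Cheng–Jin–Li–Wu [2] | $O\big((t\log n+s)\log^2\frac{n}{t\log n+s}\big)$ | deterministic polynomial |
| Wang–Liwang–Raviv [3] | $O(t\log^2n+s\log n)$ | explicit |
| Wang [4], $s=0$ | $(6t+8)\log n+O(t\log 2t)$ | encoding $n^{2t+O(1)}$, decoding $(t+1)!\,n^{O(1)}$ |

The codes of [2] correct more general block edits, and require $(t\log n+s)/n$ to be below a small constant. For $s=0$, the lower bound $\Omega(t\log(n/t))$ of [1] was sharpened in [4] to

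$$\lceil t/2\rceil\,\log\!\big(\tfrac12\lfloor n/\lceil t/2\rceil\rfloor\big).\tag{1}$$

For *random* cuts, the capacity was found by Shomorony and Vahid [5] and recently attained by structured codes [6, 7]. Those are average-error results and do not cover adversarial cuts.

### New results

**Theorem 1 (optimal order in polynomial time).** For all $n,t,s$ there is an $(n,t,s)$-code of redundancy $O(t\log n+s)$ with a deterministic polynomial-time encoder and decoder. Both use a fixed public table of polynomial size. With probability at least $1-n^{-t}$, a uniformly random table works for all messages and all attacks simultaneously. A valid table can also be computed deterministically, once, in time $n^{O(t)}2^{O(s)}$.

**Theorem 2 (no table).** Without a table or randomness, redundancy $O(t\log n\log^*n+s)$ is achievable with polynomial-time encoding and decoding.

**Theorem 3 (explicit capacity-achieving codes).** There is a function $\varepsilon_n=O(\sqrt{\log\log n/\log n})$ with the following property. For every $K\le n$ there are a deterministic polynomial-time encoder $\{0,1\}^K\to\{0,1\}^n$ and decoder, using no table, that recover the message from any multiset of disjoint fragments whose lengths $n_i$ satisfy

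$$\sum_i(n_i-\log n)^+\ \ge\ K+\varepsilon_n n .$$

In particular, they give $(n,t,s)$-codes of redundancy $t\log n+s+o(n)$.

**Theorem 4 (leading constant 1 for few breaks).** If $\log t=o(\log n/(\log^*n)^2)$, there is an $(n,t,0)$-code of redundancy $(1+o(1))\,t\log n$ that is decodable in polynomial time using a table of polynomial size. A polynomial-time encoder with that table maps all but an $o(1)$ fraction of the messages into the code.

By Section 2, the optimal redundancy is $\Theta(\min\{n,t\log n+s\})$, so Theorem 1 is order-optimal for all parameters. If $t\log n/n\to\theta$ and $s/n\to\delta$, the optimal rate tends to $(1-\theta-\delta)^+$, and Theorem 3 attains it. Theorem 4 matches the leading term of the existence bound of [1].

Two questions remain open. We cannot find or verify the table of Theorem 1 in deterministic polynomial time. For small $t$, the optimal leading constant is still only known to lie between $1/2$ and $1$.

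### Tools cited

**(F1) Cole–Vishkin [8].** On a directed path with distinct $k$-bit vertex labels, one can compute in polynomial time a maximal independent set in which each vertex's status is a function of the labelled subpath within $O(\log^*k)$ steps of it.

**(F2) Algebraic geometry codes [9, 10].** Let $r=2^b\ge8$, $e\ge1$, $N=(r-1)r^e$ and $\kappa+r^e\le N$. There is a linear $[N,\kappa]$ code over $\mathbb F_{r^2}$ in which any $\kappa+r^e$ coordinates determine the codeword. A generator matrix is computable in time $\mathrm{poly}(N)$. These codes come from level $e$ of the Garcia–Stichtenoth tower, which has genus below $r^e$ and more than $N$ rational places.

**(F3) Mutually uncorrelated codes [11].** One can efficiently and invertibly encode $p$ bits into $p+O(\log p)$ bits so that no nonempty proper prefix of a codeword is a suffix of a codeword.

**(F4) Guruswami–Sudan [12].** Given $N$ distinct points of $\mathbb F_q^2$, one can list all polynomials of degree at most $\kappa$ through more than $\sqrt{\kappa N}$ of them in time $\mathrm{poly}(N,q)$.

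## 2. The converse

We use the counting argument that is standard for unordered sets of strings (see, e.g., [13]).

**Proposition 5.** Every $(n,t,s)$-code has redundancy at least $\min\{n,\ t\log t+s\}-4t$.

*Proof.* Let $a=\lfloor(n-s)/t\rfloor$. Cut off and discard the last $s$ bits. Cut the rest into $t$ blocks of length $a$, leaving the $n-s-ta$ surplus bits attached to the last block. This takes at most $t$ cuts.

The output is determined by the multiset of blocks, the choice of the last block, and the surplus. Hence

$$|C|\le t\,2^{n-s-ta}\binom{2^a+t-1}{t}\le t\,2^{n-s-ta}\big(2\mathrm e\cdot\max\{2^a/t,1\}\big)^t .$$

So the redundancy is at least $s+t\min\{a,\log t\}-t\log(2\mathrm e)-\log t$. Now use $ta>n-s-t$ and $t\log(2\mathrm e)+\log t\le3t$. ∎

The redundancy is also at least $s$. Use (1) for $t\le\sqrt n$, Proposition 5 for $\sqrt n<t\le n/\log n$, and monotonicity for larger $t$. This gives the lower bound $\Omega(\min\{n,t\log n+s\})$.

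If $t\log n/n\to\theta<\infty$, then $t\log t/n\to\theta$ and $t=o(n)$. If also $s/n\to\delta$, the rate is therefore at most $(1-\theta-\delta)^++o(1)$.

## 3. From sketches to codes

Put $\ell=\lceil\log n\rceil$ and $k=3\ell$. A *$j$-window* is a substring of length $j$. A string is *simple* if its $k$-windows are pairwise distinct and none equals $0^k$. A simple string is determined by its first $k$ bits and its set of $(k+1)$-windows, because each $k$-window has at most one successor.

A *$u$-view* of a string is a multiset of at most $t+1$ substrings, called *pieces*, that occupy disjoint intervals and leave at most $u$ positions uncovered.

The two lemmas below adapt standard devices: pseudorandom masking as in [2], and marked Reed–Solomon symbols as in [1, 4].

**Lemma 6.** Let $\gamma$ be primitive in $\mathbb F_{2^k}$, and let $\mu_a=(\mathrm{Tr}(a\gamma^i))_{1\le i\le m}$ with $m\le n$. For every $v\in\{0,1\}^m$, one can find in polynomial time an $a\in\mathbb F_{2^k}$ such that $v\oplus\mu_a$ is simple.

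*Proof.* The map $b\mapsto(\mathrm{Tr}(b\gamma^j))_{0\le j<k}$ is a linear bijection. The window of $\mu_a$ at $i$ is the image of $a\gamma^i$. The sum of the windows at $i\ne i'$ is the image of $a(\gamma^i+\gamma^{i'})$. Both are uniform when $a$ is uniform.

Thus each of the at most $n^2$ bad events has probability $2^{-k}\le n^{-3}$. A good $a$ exists, and we try them all. ∎

For $w\ge2$, the *$w$-packet* of $(\alpha,\beta)\in\mathbb F_{2^w}^2$ consists of the header $10^w1$ and then the $2w$ bits of $(\alpha,\beta)$, each followed by a $1$. Its length is $5w+2$. In a concatenation of packets, $0^w$ occurs only in headers, and every $7w$-window contains $0^w$.

**Lemma 7.** Let $u=s+7k(t+1)$. Suppose that, for each $m\in[n/2,n]$, every simple $x\in\{0,1\}^m$ has a $\rho$-bit sketch from which $x$ can be recovered given any $u$-view. Suppose sketching and recovery take polynomial time. Then there is an $(n,t,s)$-code of redundancy $O(\rho+t\log n+s)$ with polynomial-time encoding and decoding.

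*Proof.* Put $\kappa=\lceil\rho/k\rceil+1$, $P=\kappa+t+\lceil s/k\rceil$ and $m=n-(5k+2)P$. If $m<n/2$, a one-word code satisfies the claim.

Otherwise, mask an $m$-bit message by Lemma 6 to get a simple $x$. Regard $a$ and the sketch of $x$ as a polynomial of degree below $\kappa$ over $\mathbb F_{2^k}$. Let $y$ be the concatenation of the $k$-packets of $P$ distinct points on its graph. The codeword is $xy$.

In $xy$ the string $0^k$ occurs only in headers, so every packet the decoder sees is genuine. At most $t$ packets are cut, and at most $s/k$ others are discarded. Interpolation therefore recovers $a$ and the sketch.

From each fragment, delete everything from the first occurrence of $0^k$ onwards, if there is one. This removes no position of $x$. It leaves fewer than $7k$ positions of $y$, all at the end of the fragment. Now delete the last $7k$ remaining bits, or all of them if there are fewer. The result is a $u$-view of $x$. Recover $x$ and unmask it. ∎

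## 4. Proof of Theorem 1

A string is a walk in the de Bruijn graph $G_w$, whose vertices are the $w$-bit strings and whose edges are the $(w+1)$-bit strings. Given a view, an edge occurrence is *seen* if it lies inside a piece, and *missing* otherwise. A $u$-view misses at most $u+(t+1)w$ occurrences.

For $w=k$, there may be $\Theta(t\log n+s)$ missing edges, so we can spend only $O(1)$ bits on each. We first recover a small set containing their hash values. Because missing edges form few paths, this confines them to a small candidate set. Linear algebra then identifies them.

Percolation in hashed de Bruijn graphs was used for genome assembly by Pell et al. [14]. We need a worst-case version.

**Lemma 8 (filter sketch).** Let $M$ be a power of two. Every $b\in\mathbb Z_{\ge0}^M$ has a sketch of at most $2M$ bits, consisting of residues of sums of its entries, with the following property. Given the sketch, any integer vector $a\le b$, and $\Delta=\sum_j(b_j-a_j)$, one can efficiently find a set $F\supseteq\{j:a_j<b_j\}$ with $|F|\le\Delta$.

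*Proof.* Build a complete binary tree on $[M]$. At each node with $2^i$ leaves, $i\ge1$, record the sum of $b$ over its left child modulo $2^i$. This costs $\sum_{i\ge1}iM2^{-i}\le2M$ bits.

The *deficit* of a node is the sum of $b-a$ over its leaves. The root has deficit $\Delta$. Process a node with $2^i$ leaves and known deficit $d$ as follows.

- If $d\ge2^i$, put all its leaves in $F$ and stop.
- If $d<2^i$ and $i=0$, then $d=0$. Stop.
- Otherwise the left child's deficit lies in $[0,2^i)$, so the recorded residue determines it. Both children's deficits are now known. Recurse on both.

The nodes in the first case have disjoint leaf sets, and each has no more leaves than its deficit. Hence $|F|\le\Delta$. ∎

Call an edge set $S$ of $G_w$ *rooted* if there is a set $Z$ of at most $t+2$ vertices such that every edge of $S$ lies on a walk within $S$ starting in $Z$.

**Lemma 9.** Let $T\ge(w+2)(t+2)$ be an integer, and let $M$ be the power of two in $[16T,32T)$. Choose independent uniformly random functions

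$$h:\{0,1\}^{w+1}\to[M],\qquad g:\{0,1\}^{w+1}\to\mathbb F_2^{4M}.$$

With probability at least $1-2^{1-15T}$, both of the following hold.

1. Every rooted $S$ with $|h(S)|\le T$ has $|S|<M$.
2. For every rooted $S$ with $|S|\le M$, the vectors $g(e)$, $e\in S$, are linearly independent.

*Proof.* Explore a rooted set of at most $M$ edges by breadth-first search from $Z$. The search visits at most $t+2+M$ vertices. The set is determined by $Z$ and by two bits per visited vertex, which say which outgoing edges are present. So the number of such sets is at most

$$2^{w(t+2)}\,4^{t+2+M}\le2^{T+2M}.$$

A counterexample to (1) contains a counterexample with exactly $M$ edges, namely the first $M$ edges explored. For a fixed set of $M$ edges, a union bound over the subsets of $[M]$ of size $T$ gives

$$\Pr\big[\,|h(S)|\le T\,\big]\le2^M16^{-M}=2^{-3M}.$$

For a fixed set of at most $M$ edges, some nonempty subset has zero $g$-sum with probability at most $2^M2^{-4M}=2^{-3M}$.

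The total failure probability is at most $2\cdot2^{T-M}\le2^{1-15T}$. ∎

The *filter sketch of a string* is the sketch of Lemma 8 for the vector $b$, where $b_j$ counts the string's edge occurrences with $h$-value $j$.

**Lemma 10.** Suppose $h$ satisfies property (1). We are given a string's length, its first $w$ bits, its filter sketch, and a view missing at most $T$ edge occurrences. Then we can efficiently find a rooted set $S$ with $|S|<M$ that contains every missing edge.

*Proof.* Let $a_j$ count the seen occurrences with $h$-value $j$. The length of the string determines $\Delta\le T$. Lemma 8 gives a set $F$ of size at most $T$ containing the hash of every missing edge.

Let $Z$ consist of the first $w$ bits of the string and the last $w$ bits of every piece longer than $w$. Let $S$ be the set of edges reachable from $Z$ along edges of $h^{-1}(F)$. Then $S$ is rooted and $h(S)\subseteq F$, so $|S|<M$.

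A maximal run of consecutive missing occurrences begins either at the start of the string or just after the last edge of a piece. It is therefore a walk from $Z$ within $h^{-1}(F)$, and so lies in $S$. ∎

*Proof of Theorem 1.* Take $w=k$, $u=s+7k(t+1)$ and $T=u+(k+2)(t+2)$. The table is a pair $(h,g)$ satisfying Lemma 9. It has polynomial size, and a random pair fails with probability at most $2^{1-15T}\le n^{-t}$.

The sketch of a simple $x$ consists of its first $k$ bits, its filter sketch, and the sum of $g(e)$ over its edges. This is at most $k+6M=O(t\log n+s)$ bits.

Given a $u$-view, compute $S$ by Lemma 10. Subtract the seen edges from the recorded sum. The edges of $x$ are distinct, so what remains is the $g$-sum of the set of missing edges. This set is a subset of $S$. By property (2), Gaussian elimination identifies it uniquely. We now know all edges of $x$, and hence $x$. Apply Lemma 7.

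For the deterministic construction, note that the proof of Lemma 9 sums over $2^{O(M)}$ events. Each has the form "$h(S)\subseteq F$" or "$\sum_{e\in S'}g(e)=0$". Their conditional probabilities are easy to compute as table bits are fixed. The method of conditional expectations therefore finds a table in time $2^{O(M)}n^{O(1)}=n^{O(t)}2^{O(s)}$. ∎

## 5. Proof of Theorem 2

We use locally consistent parsing, as does [2], but keep all gaps within a factor of two at every level.

**Lemma 11.** There are $R=O(k\log^*n)$ with $R\ge5k$, and a polynomial-time predicate on $(2R+1)$-bit strings, with the following properties. Call a position an *anchor* if the $(2R+1)$-window centred there exists and satisfies the predicate.

- (a) In every string, distinct anchors are at least $k$ apart.
- (b) In a simple string of length $m$, any $4k$ consecutive positions in $(R,m-R]$ contain an anchor.

*Proof.* Consider a string of length $m$ with distinct $k$-windows. Label each position in $A_0=[m-k+1]$ by the $k$-window starting there. We construct sets $A_j$ whose consecutive gaps lie in $[2^j,2^{j+1})$.

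Apply (F1) to the path formed by $A_j$. Consecutive selected vertices are two or three steps apart, so their gaps lie in $[2^{j+1},3\cdot2^{j+1})$. Insert the midpoint, rounded down, of every gap of length at least $2^{j+2}$. This gives $A_{j+1}$. The first and last elements move by less than $2^{j+1}$.

Stop at the $J$ with $k\le2^J<2k$. The gaps of $A_J$ lie in $[k,4k)$. Its first element is at most $4k$, and its last exceeds $m-5k$.

Round $j$ looks a distance $O(2^j\log^*k)$. So there is $R_0=O(k\log^*n)$, with $R_0\ge5k$, such that membership of $i$ in $A_J$ is a function of the radius-$R_0$ window at $i$ whenever that window exists.

Put $R=R_0+k$. The predicate says that the given window has distinct $k$-windows and that its centre belongs to the set $A_J$ of that window.

In a simple string the anchors are exactly $A_J\cap(R,m-R]$, which gives (b). In any string, if anchors $i\ne i'$ were less than $k$ apart, both would belong to the set $A_J$ of the window centred at $i$. This is impossible, which gives (a). ∎

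The *token* at an anchor is the $5k$-window starting there. It is *seen* in a view if the anchor's $(2R+1)$-window lies inside a piece, and *missing* otherwise. We record two consequences of Lemma 11.

**(T1)** A simple string has distinct tokens. By (b), its tokens and its first and last $2R$ bits together contain all its $(k+1)$-windows. They therefore determine the string in polynomial time.

**(T2)** A $u$-view of any string misses at most

$$B(u)=\lceil(u+2R(t+1))/k\rceil+t+2$$

tokens. Indeed, their anchors lie in at most $t+2$ intervals of total length at most $u+2R(t+1)$, and (a) applies.

*Proof of Theorem 2.* Let $u$ be as in Lemma 7 and put $B=B(u)$. Identify tokens with nonzero elements of $\mathbb F_{2^{5k+1}}$. As in set reconciliation [15], the sketch records

$$\prod_{\tau\text{ a token of }x}(1-\tau X)\bmod X^{B+1},$$

together with the first and last $2R$ bits of $x$. Its size is $O(kB+R)=O(t\log n\log^*n+s)$.

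Dividing by the factors of the seen tokens gives the product over the missing tokens modulo $X^{B+1}$. By (T2), that product has degree at most $B$, so it is known exactly. Find its roots by exhaustive search, recover $x$ by (T1), and apply Lemma 7. ∎

## 6. Proof of Theorem 3

We encode the message with a long erasure code and use the result as the feedback function of a shift register. Each stretch of slightly more than $\log n$ output bits then reveals both the index and the value of one coordinate of the erasure codeword. The decoder never needs to order the fragments.

**Parameters.** Put

$$\eta=\sqrt{\tfrac{\log\ell}{\ell}},\qquad e=\lfloor1/\eta\rfloor,\qquad b=\Big\lfloor\tfrac{\log n-2\log\ell}{e}\Big\rfloor,\qquad r=2^b,$$

$$w=2b,\qquad L=\ell^2,\qquad d=\lceil\ell/w\rceil+1.$$

Then $w=\Theta(\eta\ell)$ and $n/(\ell^22^e)\le r^e\le n/\ell^2$. Since $e+\log\ell=o(b)$, we have $(r-1)r^e\ge L2^\ell$ for large $n$.

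Call the elements of $[L]\times\{0,1\}^\ell$ *keys*, and let $\kappa=\lceil K/w\rceil$. By (F2) and puncturing, we can encode the message as a function $f$ from keys to $\mathbb F_{2^w}$. Its values on any $\kappa+r^e$ distinct keys determine the message by linear algebra.

**Runs.** A *run* is a sequence $a_1,\dots,a_L\in\mathbb F_{2^w}$. Its first $d$ symbols are free. For $d<j\le L$, set

$$z_j=\big(j,\ \text{the last $\ell$ bits of }a_{j-d+1}\cdots a_{j-1}\big),\qquad a_j=a_{j-d}+f(z_j).$$

The key $z_j$ does not involve $a_{j-d}$. So, whatever $f$ is, the update

$$(a_{j-d},\dots,a_{j-1})\mapsto(a_{j-d+1},\dots,a_j)$$

is a bijection. If the first $d$ symbols are uniform, each $z_j$ is therefore uniform on $\{j\}\times\{0,1\}^\ell$.

The keys within one run are distinct, because their first components differ. Suppose earlier runs have used fewer than $2^\ell$ keys in total. Then the expected number of old keys in a random new run is less than 1, so some start yields only new keys. We find it by trying all $2^{wd}=n^{1+o(1)}$ starts.

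**The codeword.** Use (F3) to encode each pair $(j,a_j)$ as a *frame* of fixed length

$$\Phi=w+O(\log\ell)=w(1+O(\eta)).$$

Let $P=\lfloor n/\Phi\rfloor$. Generate $\lceil P/L\rceil$ runs with all keys distinct. This is possible because fewer than $P\le2^\ell$ keys precede any run. Concatenate the first $P$ frames and pad to length $n$.

**Decoding.** By (F3), no valid frame starts strictly inside a true frame, and the padding is too short to contain one. The decoder thus recognises exactly the whole frames in each fragment.

Whenever it sees $d+1$ consecutive frames, the last with counter $j>d$, it learns $z_j$ and $f(z_j)=a_j-a_{j-d}$. Different frames give different keys.

A fragment of length $n_i$ contains at least $n_i/\Phi-2$ whole frames. All but the first $d$ of them have $d$ predecessors in the fragment. In the entire codeword, at most $d\lceil P/L\rceil$ frames have counter at most $d$. So the number $N$ of values learned satisfies

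$$wN\ \ge\ \frac w\Phi\sum_i\big(n_i-(d+2)\Phi\big)^+-wd\lceil P/L\rceil .$$

Here $w/\Phi=1-O(\eta)$ and $(d+2)\Phi=(1+O(\eta))\log n$, and the last term is $O(n/\ell)$. At most $n/\log n$ fragments are longer than $\log n$. Hence

$$wN\ \ge\ \sum_i(n_i-\log n)^+-O(\eta n).$$

On the other hand, $w(\kappa+r^e)\le K+w+wn/\ell^2=K+O(\eta n)$. For a suitable $\varepsilon_n=O(\eta)$, the hypothesis of the theorem gives $N\ge\kappa+r^e$, and decoding succeeds.

After a $(t,s)$-attack, $\sum_i(n_i-\log n)^+\ge n-s-(t+1)\log n$. This proves the last claim. ∎

**Remark.** Suppose cuts occur independently with probability $p$, where $p\log n\to\alpha$. The sum $\sum_i(n_i-\ell)^+$ counts the uncut $(\ell+1)$-windows. By Chebyshev's inequality, it equals $(\mathrm e^{-\alpha}+o(1))n$ with probability $1-o(1)$. So the same deterministic construction also attains the capacity $\mathrm e^{-\alpha}$ of [5], with vanishing error for every message.

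## 7. Proof of Theorem 4

We use a random table. We show that each fixed message, with probability $1-o(1)$, is decoded correctly under *all* break patterns. By averaging, some table then works for all but an $o(1)$ fraction of messages. Their codewords form the required zero-error code.

### Reduction to list decoding

It suffices to encode words $z$ of length $m=n-o(t\ell)$ so that the following holds. The decoder always outputs at most $\Lambda=2^{o(t\ell)}$ words, in polynomial time. For each $z$, with probability $1-o(1)$, the list contains $z$ under every break pattern.

To see this, use the standard device of pruning a list with a hash. Take $z=(v,\varphi(v))$, where $v$ is the message and $\varphi$ is an independent random affine map with $\rho=t\ell+\lceil\log\Lambda+\sqrt\ell\,\rceil$ output bits.

Condition on $\varphi(v)$ and the rest of the table. This fixes the lists for all break patterns, of which there are at most $n^t$. For $v'\ne v$, the value $\varphi(v')$ remains uniform. So some list contains a word $(v',\varphi(v'))$ with $v'\ne v$ with probability at most $n^t\Lambda2^{-\rho}=o(1)$. The redundancy is $n-m+\rho=(1+o(1))t\log n$.

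If $t\le\log\log n$, send $z$ itself and list the at most $(t+1)!$ orderings of the fragments. Assume from now on that $t>\log\log n$. Then $R=o(t\ell)$, and any polynomial list size is acceptable. Put

$$\lambda=\log(t\ell),\qquad w=\lceil\sqrt{\lambda\ell}\,\rceil,\qquad B=B(0)=O(t\log^*n),\qquad U=tw.$$

The hypothesis on $t$ gives $w\log^*n=o(\ell)$ and $\lambda=o(w)$. We also have $\lambda\ell/w\le w$.

### Encoding

Let $x$ be $z$ plus a uniformly random mask from the table. Then $x$ is simple with probability $1-o(1)$.

The table also holds three independent random functions:

- $h$ is as in Lemma 9 for $G_w$, with $T=(w+2)(t+2)$. It satisfies property (1) with probability $1-o(1)$.
- $\psi$ maps $\{0,1\}^{5k}$ to $\mathbb F_{2^{Cw}}\setminus\{0\}$, where $C$ is a large integer constant.
- $\chi$ maps $\{0,1\}^{5k}$ to $\mathbb F_2^{2U}$.

The sketch $\sigma$ has four parts, where $\tau$ ranges over the tokens of $x$:

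1. the first and last $2R$ bits of $x$;
2. the filter sketch of $x$ in $G_w$;
3. $\prod_\tau(1-\psi(\tau)X)\bmod X^{B+1}$;
4. $\sum_\tau\chi(\tau)$.

Its length is $O(R+tw\log^*n)=o(t\ell)$. Put

$$\kappa=\lceil|\sigma|/w\rceil,\qquad \beta=\lceil4\ell/w\rceil,\qquad N=(t+1)\beta,\qquad P=\lceil4\sqrt{\kappa N}\,\rceil.$$

Then $t\le\kappa=o(N)$, $P=o(N)$ and $N\le2^w$.

Regard $\sigma$ as a polynomial of degree below $\kappa$ over $\mathbb F_{2^w}$. Let $y$ consist of the $w$-packets of its graph at $P$ fixed distinct points. Its length is $Y=(5w+2)P=o(t\ell)$. We take $m=n-Y$ and send $c=xy$.

### Listing the sketch

Collect every packet-shaped substring in the last $Y$ bits of each fragment. At least $P-t\ge3\sqrt{\kappa N}$ genuine packets are found.

The zero runs in the headers of false packets are disjoint and lie in $x$. Since $Y\le2^{w/2}$, the probability that some $Y$-window of $x$ contains $\beta$ disjoint copies of $0^w$ is at most

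$$nY^\beta2^{-w\beta}\le1/n.$$

Outside this event, at most $P+N\le2N$ points are collected. By (F4), we obtain a polynomial-size list containing $\sigma$.

Run the next stage on every listed sketch, dropping any that leads to an inconsistency. We need only analyse the correct one.

### Listing $x$

The sketch determines $y$ and the last $2R$ bits of $x$. The decoder therefore knows the edge and token occurrences of $c$ that are not occurrences of $x$. It updates parts 2–4 to their values for $c$, counting multiplicities. The fragments form a $0$-view of $c$.

Lemma 10 gives $O(tw)$ edges of $G_w$ that include all missing edges. Add the edges in the first and last $2R$ bits of each fragment, and call the resulting set $W$. Then $|W|=O(tR)=2^{O(\lambda)}$.

A missing token lies in a $(2R+1)$-window that crosses a break, so all its $(w+1)$-windows belong to $W$. Let $Q$ be the set of all $5k$-bit strings with this property. It can be enumerated in polynomial time, and

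$$|Q|\le|W|^{\lceil5k/w\rceil}=2^{O(\lambda\ell/w)}=2^{O(w)}.$$

Choose $C$ so that $|Q|B/(2^{Cw}-1)\le2^{-w}$ always holds.

By (T2), part 3 reveals the set $\Psi$ of $\psi$-values of the missing tokens, exactly as in Section 5. Let $Q'=\{\tau\in Q:\psi(\tau)\in\Psi\}$. Part 4 gives the right-hand side of the binary linear system

$$\sum_{\tau\in Q'}\xi_\tau\,\chi(\tau)=\sum_{\tau\text{ missing}}\chi(\tau).$$

If its kernel has dimension greater than $\ell$, drop this sketch. Otherwise enumerate the at most $2n$ solutions.

One solution is the parity vector of the missing tokens. Add to it, modulo 2, the seen tokens and the token occurrences of $c$ that are not occurrences of $x$. The result is the token set of $x$, from which (T1) recovers $x$ and hence $z$. Applying this procedure to every solution gives a list of polynomial size.

### The correct sketch is not dropped

Fix $x$ and $h$. Since $y$ depends on $\psi$ and $\chi$, we take a union bound over all possible strings $y$ and all break patterns. There are at most $2^{|\sigma|}n^t\le n^{2t}$ such pairs.

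For a fixed pair, define $Q$ using the true filter sketch of $xy$. Then $Q$ and the missing tokens do not depend on $\psi$ or $\chi$.

Condition on the values of $\psi$ at the missing tokens. Every other member of $Q$ enters $Q'$ independently, with probability at most $B/(2^{Cw}-1)$. For $j=\lceil3t\ell/w\rceil$, the probability that at least $j$ of them do so is at most $2^{-wj}\le n^{-3t}$. Otherwise $|Q'|\le B+j\le U$ for large $n$.

Now expose $\chi$ on $Q'$ one value at a time. Each value lies in the span of its predecessors with probability at most $2^{-U}$. So the kernel has dimension greater than $\ell$ with probability at most $2^U2^{-U\ell}\le n^{-3t}$.

The union bound gives failure probability at most $2n^{-t}=o(1)$. ∎

## References

1. C. Wang, J. Sima, N. Raviv. Break-resilient codes. arXiv:2310.03897; *IEEE Trans. Inf. Theory*, 2026.
2. K. Cheng, Z. Jin, X. Li, K. Wu. Block edit errors with transpositions: deterministic document exchange protocols and almost optimal binary codes. ICALP 2019; arXiv:1809.00725.
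3. C. Wang, M. Liwang, N. Raviv. Break-resilient codes with loss tolerance. arXiv:2601.14623.
4. C. Wang. Optimal break-resilient codes. arXiv:2607.19673.
5. I. Shomorony, A. Vahid. Torn-paper coding. *IEEE Trans. Inf. Theory* 67, 2021.
6. R. Xu, L. Wang. Achieving torn-paper channel capacity with successive revelation. arXiv:2608.24506.
7. J. Liu, N. Raviv. Capacity achieving torn paper codes. arXiv:2609.00522.
8. R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control* 70, 1986.
9. A. Garcia, H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. *J. Number Theory* 61, 1996.
10. K. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, V. Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert–Varshamov bound. *IEEE Trans. Inf. Theory* 47, 2001.
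11. M. Levy, E. Yaakobi. Mutually uncorrelated codes for DNA storage. *IEEE Trans. Inf. Theory* 65, 2019.
12. V. Guruswami, M. Sudan. Improved decoding of Reed–Solomon and algebraic-geometry codes. *IEEE Trans. Inf. Theory* 45, 1999.
13. J. Sima, N. Raviv, J. Bruck. On coding over sliced information. *IEEE Trans. Inf. Theory* 67, 2021.
14. J. Pell, A. Hintze, R. Canino-Koning, A. Howe, J. Tiedje, C. T. Brown. Scaling metagenome sequence assembly with probabilistic de Bruijn graphs. *PNAS* 109, 2012.
15. Y. Minsky, A. Trachtenberg, R. Zippel. Set reconciliation with nearly optimal communication complexity. *IEEE Trans. Inf. Theory* 49, 2003.
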